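\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TV}[1]{\left\lVert #1\right\rVert_{\mathrm{TV}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the limit profile for the\\ high-temperature Curie-Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Karageorgiou and Prodromidis that identifies the limit profile of the Glauber dynamics for the high-temperature Curie-Weiss model. A reflection argument reduces the problem to the magnetization, which is a birth-and-death chain. For such a chain, the total variation distance from equilibrium is attained on an interval, so the profile follows from a one-dimensional central limit theorem.
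\end{abstract}

\section{Introduction}

A sequence of Markov chains has a \textit{cutoff} if its distance from equilibrium falls from nearly 1 to nearly 0 in a window much shorter than the mixing time. The shape of this fall is called the \textit{limit profile}. It is known, for instance, for the random walk on the hypercube \cite{DGM}, the exclusion process on the circle \cite{Lacoin} and random transpositions \cite{Teyssier}.

For the Glauber dynamics of the high-temperature Curie-Weiss model, cutoff is due to Levin, Luczak and Peres \cite{LLP}, and the limit profile to Karageorgiou and Prodromidis \cite{KP}. The proof in \cite{KP}, the only earlier one we know of, extends a method of Olesker-Taylor and Schmid \cite{OTS}; see \cite{GP} for a later use of a similar scheme. It shows that a two-coordinate projection of the dynamics is concentrated shortly before the window, and approximates this projection by a planar diffusion inside the window. Weak convergence is then upgraded to total variation through Skorokhod's representation and a two-stage coupling. Nearly balanced and nearly constant initial configurations are treated separately.

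In this paper, we prove the same theorem in three steps, each of which applies to all initial configurations at once.
\begin{enumerate}
\item Up to an error $O(\sqrt n\,e^{-t})$, the distance from equilibrium at time $t$ is that of the magnetization (Lemma \ref{reduction}).
\item The magnetization satisfies a central limit theorem (Proposition \ref{clt}).
\item Its distance from equilibrium is attained on an interval (Lemma \ref{interval}).
\end{enumerate}
Because of the third step, the central limit theorem gives the upper bound as well as the lower bound. There is no need for convergence of processes, for splitting time before the window, or for a coupling with the stationary chain. Apart from basic facts on finite Markov chains, the only outside results we use are L\'evy's continuity theorem and P\'olya's theorem on uniform convergence of distribution functions.

Each step has antecedents. The first combines the classical reflection principle with a hitting time estimate, in the spirit of the coupling of two chains with equal magnetization in \cite[Section 3]{LLP}. The second is a long-time version of the central limit theorem of Kurtz \cite{Kurtz}, which we obtain by comparing generators as in \cite{Barbour}; its centering is computed with a change of variables taken from \cite{KP}. The third is a consequence of a unimodality property that Ding, Lubetzky and Peres \cite[Corollary 4.5]{DLP} used to study separation distance. All three are proved in full below.

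\subsection{Definitions and main result}

Fix $\beta\in[0,1)$ and put $\mu=1-\beta$. The \textit{magnetization} of $\sigma\in\{-1,1\}^n$ is $m(\sigma)=\sum_i\sigma(i)$.

\begin{defn}
\begin{itemize}
\item The Curie-Weiss measure on $\{-1,1\}^n$ is
$$\pi_n(\sigma)\propto\exp\Big(\frac{\beta}{n}\sum_{i<j}\sigma(i)\sigma(j)\Big).$$
\item In the Glauber dynamics $(X_t)_{t\ge0}$, each spin is resampled at rate 1 from its conditional law under $\pi_n$, given the other spins. We write $H_t(\sigma,\cdot)$ for the law of $X_t$ when $X_0=\sigma$, and
$$\dd_n(t)=\max_\sigma\TV{H_t(\sigma,\cdot)-\pi_n},\qquad\text{where }\ \TV{\nu-\nu'}=\sup_E\,(\nu(E)-\nu'(E)).$$
\end{itemize}
\end{defn}

\begin{thm}[Karageorgiou and Prodromidis \cite{KP}]\label{main}
Let $\theta\in\R$ and $t_{n,\theta}=\frac{\log n}{2(1-\beta)}+\theta$. Then
$$\lim_{n\to\infty}\dd_n(t_{n,\theta})=\Psi(\theta):=\TV{N\left(e^{-(1-\beta)\theta+c(\beta)},\frac1{1-\beta}\right)-N\left(0,\frac1{1-\beta}\right)},$$
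where
$$c(\beta)=-\int_0^1\kappa(s)\,\dd s\qquad\text{and}\qquad\kappa(s)=\frac{\beta s-\tanh(\beta s)}{s\,(s-\tanh(\beta s))}.$$
\end{thm}

The proof also gives the profile from an arbitrary initial configuration; see Proposition \ref{any-start}. Constants $C$, and those implied by $O(\cdot)$, depend only on $\beta$ unless we say otherwise.

\subsection{Reduction to the magnetization chain}

In a configuration of magnetization $y$, each minus spin flips at rate $p_+(y)$ and each plus spin at rate $p_-(y)$, where
$$p_\pm(y)=\frac12\left(1\pm\tanh\frac{\beta(y\pm1)}{n}\right).$$
Since $\tanh$ is increasing and $\tanh\beta\le\beta$,
\begin{equation}\label{rates}
p_+(y)+p_-(y)\ge1\qquad\text{and}\qquad p_\pm(y)\ge\mu/2.
\end{equation}
The process $Y_t=m(X_t)$ is an irreducible birth-and-death chain on $\{-n,-n+2,\dots,n\}$. Let $H_t^{(Y)}$ be its heat kernel and $\pi_Y$ its stationary law. A law on $\{-1,1\}^n$ that is invariant under permutations of the vertices is uniform on each level set of $m$. Hence, for every such law $\nu$,
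\begin{equation}\label{exch}
\TV{\nu-\pi_n}=\TV{\nu\circ m^{-1}-\pi_Y}.
\end{equation}
The next lemma shows that this is almost true for $\nu=H_t(\sigma,\cdot)$.

\begin{lem}\label{reduction}
For every $\sigma\in\{-1,1\}^n$ and $t\ge1$,
$$0\le\TV{H_t(\sigma,\cdot)-\pi_n}-\TV{H_t^{(Y)}(m(\sigma),\cdot)-\pi_Y}\le\frac8\mu\sqrt n\,e^{-t}.$$
\end{lem}

\begin{proof}
The first inequality holds because a projection cannot increase total variation distance. For the second, it is enough to show that
\begin{equation}\label{same-mag}
\TV{H_t(\sigma,\cdot)-H_t(\sigma',\cdot)}\le\frac8\mu\sqrt n\,e^{-t}\qquad\text{whenever }m(\sigma')=m(\sigma).
\end{equation}
Indeed, the average $\nu$ of $H_t(\sigma',\cdot)$ over all such $\sigma'$ is permutation invariant and projects to $H_t^{(Y)}(m(\sigma),\cdot)$, so (\ref{exch}) and the triangle inequality finish the proof.

\medskip\noindent\textbf{Reflection.}
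Assume $\sigma'\ne\sigma$. The sets $A=\{i:\sigma(i)>\sigma'(i)\}$ and $B=\{i:\sigma(i)<\sigma'(i)\}$ have the same size $k\in[1,n/2]$. For a configuration $\eta$, let $n_A$ and $n_B$ count its plus spins in $A$ and in $B$, and set $Z(\eta)=n_A-n_B$. Start the dynamics at $\sigma$. Then $Z_s=Z(X_s)$ starts at $k$ and moves by steps $\pm1$. Let $\tau$ be its hitting time of 0.

Let $\eta^*$ be obtained from $\eta$ by exchanging the spins of $A$ and $B$ along a fixed bijection. Then $(X_s^*)_{s\ge0}$ is a Glauber dynamics started at $\sigma^*=\sigma'$. Let $\Gamma$ be the group generated by the permutations of $A$ and those of $B$. It fixes both $\sigma$ and $\sigma'$, so the set $E=\{\eta:H_t(\sigma,\eta)>H_t(\sigma',\eta)\}$ is $\Gamma$-invariant. Therefore $H_s(\cdot,E)$ is constant on $\Gamma$-orbits, for every $s$. As $Z_\tau=0$, the configurations $X_\tau$ and $X_\tau^*$ lie in the same orbit. The strong Markov property now gives $\PR(X_t\in E,\tau\le t)=\PR(X_t^*\in E,\tau\le t)$, and so
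\begin{equation}\label{reflect}
\TV{H_t(\sigma,\cdot)-H_t(\sigma',\cdot)}=\PR(X_t\in E)-\PR(X_t^*\in E)\le\PR(\tau>t).
\end{equation}

\medskip\noindent\textbf{The hitting time.}
From a configuration with $Z=z\ge1$, the value of $Z$ goes up at rate $r_+=(k-n_A)p_++n_Bp_-$ and down at rate $r_-=n_Ap_-+(k-n_B)p_+$. By (\ref{rates}),
$$r_+-r_-=-(p_++p_-)z\le-z\qquad\text{and}\qquad r_++r_-\ge\mu k.$$
The first bound gives $\E(Z_{s\wedge\tau})\le ke^{-s}$. To use the second, let
$$V(z)=\frac z{\sqrt k}+1-e^{-z/\sqrt k},$$
so that $0\le V(z)\le2z/\sqrt k$ for $z\ge0$. When $Z=z\ge1$, the drift of $V(Z)$ is
\begin{align*}
&\frac{r_+-r_-}2\big(V(z+1)-V(z-1)\big)+\frac{r_++r_-}2\big(V(z+1)-2V(z)+V(z-1)\big)\\
&\qquad\le-\frac z{\sqrt k}-\frac\mu2e^{-z/\sqrt k}\le-\frac\mu2.
\end{align*}
Here we used that the first difference is at least $2/\sqrt k$, that the second is at most $-e^{-z/\sqrt k}/k$, and that $u+e^{-u}\ge1$. Dynkin's formula on $[t-1,t]$ yields
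$$\frac\mu2\,\PR(\tau>t)\le\frac\mu2\int_{t-1}^t\PR(\tau>s)\,\dd s\le\E\,V(Z_{(t-1)\wedge\tau})\le2\sqrt k\,e^{1-t}.$$
Since $4e\sqrt k\le8\sqrt n$, this and (\ref{reflect}) prove (\ref{same-mag}).
\end{proof}

\section{Analysis of the magnetization chain}

The chain $(Y_t)_{t\ge0}$ jumps from $y$ to $y\pm2$ at rate $q_\pm=\frac12(n\mp y)p_\pm(y)$. With $u=y/n$ and $b(u)=\tanh(\beta u)-u$, we have
\begin{equation}\label{q}
q_+-q_-=\frac n2\,b(u)+O(1)\qquad\text{and}\qquad q_++q_-=\frac n2\big(1-u\tanh(\beta u)\big)+O(1).
\end{equation}
Moreover, $b'(u)=-\mu-\beta\tanh^2(\beta u)$, so
\begin{equation}\label{b}
-\mu-|u|\le b'(u)\le-\mu.
\end{equation}
Fix any starting point $Y_0$. We compare $S_t=Y_t/n$ with the solution of
$$\frac{\dd}{\dd t}x_t=b(x_t),\qquad x_0=Y_0/n.$$
Since $b(0)=0$, (\ref{b}) implies that $|x_t|\le e^{-\mu t}$.

\subsection{The deterministic trajectory}

For $x\in[-1,1]$, define
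$$\gamma(x)=x\exp\Big(-\int_0^{|x|}\kappa(s)\,\dd s\Big).$$
The integral converges, because $0\le u-\tanh u\le u^3/3$ for $u\ge0$ gives $0\le\kappa(s)\le s/(3\mu)$. Thus $\gamma$ is odd and continuous, and $\gamma(1)=e^{c(\beta)}$. Up to a constant factor, it is the function $g$ of \cite{KP}.

\begin{lem}\label{ode}
The function $\gamma$ is increasing. For fixed $\theta$, uniformly in $x_0\in[-1,1]$,
$$\sqrt n\,x_{t_{n,\theta}}=e^{-\mu\theta}\gamma(x_0)+o(1).$$
\end{lem}

\begin{proof}
For $x>0$ we have $\gamma'(x)/\gamma(x)=1/x-\kappa(x)=-\mu/b(x)>0$. This and symmetry show that $\gamma$ is increasing and that $\gamma(x_t)=e^{-\mu t}\gamma(x_0)$. At $t=t_{n,\theta}$, the last identity reads
$$\sqrt n\,x_t=e^{-\mu\theta}\gamma(x_0)\exp\Big(\int_0^{|x_t|}\kappa(s)\,\dd s\Big),$$
and the integral tends to 0 because $|x_t|\le e^{-\mu t}$.
\end{proof}

\subsection{Fluctuations around the trajectory}

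Set
$$W_s=\sqrt n\,(S_s-x_s)\qquad\text{and}\qquad D_s=\sqrt n\,\big(b(S_s)-b(x_s)\big).$$
The process $W$ starts at 0, jumps by $\pm2/\sqrt n$ at rates $q_\pm$, and moves with velocity $-\sqrt n\,b(x_s)$ between jumps. Let $F_s(w)$ be a smooth function of $(s,w)$, and let primes denote derivatives in $w$. Dynkin's formula, Taylor's formula and (\ref{q}) give
\begin{equation}\label{gen}
\frac{\dd}{\dd s}\E\,F_s(W_s)=\E\Big[\partial_sF_s+D_sF_s'+\big(1-S_s\tanh(\beta S_s)\big)F_s''+R_s\Big],
\end{equation}
where the functions on the right are evaluated at $W_s$, and
$$|R_s|\le\frac C{\sqrt n}\Big(|F_s'(W_s)|+|F_s''(W_s)|+\sup_w|F_s'''(w)|\Big).$$

\begin{lem}\label{second}
For all $n$, $Y_0$ and $s\ge0$, we have $\E(W_s^2)\le C$.
\end{lem}

\begin{proof}
Take $F_s(w)=w^2$ in (\ref{gen}). By (\ref{b}), $W_sD_s\le-\mu W_s^2$, and $R_s=O(1)$ because $|W_s|\le2\sqrt n$. Thus $\frac{\dd}{\dd s}\E(W_s^2)\le-2\mu\,\E(W_s^2)+C$, and the claim follows from $W_0=0$.
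\end{proof}

\section{Gaussian approximation and TV distances}

\subsection{Convergence to a Gaussian}

The following estimate holds at all times, so it covers both the cutoff window and the stationary law.

\begin{prop}\label{clt}
For every $\xi\in\R$ there is $C=C(\beta,\xi)$ such that, for all $n$, $Y_0$ and $t\ge0$,
$$\left|\E\,e^{\ii\xi W_t}-e^{-\xi^2/(2\mu)}\right|\le C\left((1+t)e^{-\mu t}+\frac1{\sqrt n}\right).$$
\end{prop}

\begin{proof}
In this proof, constants may depend on $\xi$. For $0\le s\le t$, let
$$\xi_s=\xi e^{-\mu(t-s)}\qquad\text{and}\qquad F_s(w)=\exp\left(\ii\xi_sw+\frac{\xi_s^2}{2\mu}\right).$$
Then $\partial_sF_s=\mu wF_s'-F_s''$, and $F_s',F_s'',F_s'''$ are all bounded by $Ce^{-\mu(t-s)}$. So (\ref{gen}) gives
$$\left|\frac{\dd}{\dd s}\E\,F_s(W_s)\right|\le Ce^{-\mu(t-s)}\left(\E|D_s+\mu W_s|+\E|S_s|+\frac1{\sqrt n}\right).$$
Both $|x_s|$ and $|S_s|$ are at most $\delta_s:=e^{-\mu s}+|W_s|/\sqrt n$. By (\ref{b}) and the mean value theorem, $|D_s+\mu W_s|\le\delta_s|W_s|$. Lemma \ref{second} therefore bounds the sum in parentheses by $C(e^{-\mu s}+n^{-1/2})$. Integrating over $[0,t]$, we obtain
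$$\left|e^{\xi^2/(2\mu)}\,\E\,e^{\ii\xi W_t}-F_0(0)\right|\le C\left(te^{-\mu t}+\frac1{\sqrt n}\right).$$
It remains to note that $F_0(0)=1+O(e^{-2\mu t})$.
\end{proof}

\subsection{TV distance for birth-and-death chains}

In general, convergence in distribution gives only a lower bound on total variation distance. For birth-and-death chains, the next lemma supplies the matching upper bound. We count the empty set as an interval.

\begin{lem}\label{interval}
Consider an irreducible birth-and-death chain on $\{0,\dots,n\}$ with generator $Q$, heat kernel $P_t=e^{tQ}$ and stationary law $\pi$. For every state $k$ and every $t\ge0$,
$$\TV{P_t(k,\cdot)-\pi}=\max_{I\ \mathrm{interval}}\big(P_t(k,I)-\pi(I)\big).$$
\end{lem}

\begin{proof}
Call a function $f$ \textit{good} if $\{f>0\}$ is an interval. We claim that a tridiagonal stochastic matrix $K$ with diagonal entries at least $1/2$ maps good functions to good functions.

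If $f\le0$, then $Kf\le0$. So let $\{f>0\}=[a,a']$ be nonempty, and suppose that $u<v<w$ and $Kf(u),Kf(w)>0$. Since $Kf\le0$ outside $[a-1,a'+1]$, we have $v\in[a,a']$, so $f(v)>0$. Next, $f(v-1)>-f(v)$. This is clear if $v>a$. If $v=a$, then $u=a-1$, and
$$0<Kf(a-1)\le\tfrac12f(a-1)+\tfrac12f(a),$$
because $f\le0$ to the left of $a$ and $K(a-1,a-1)\ge\frac12\ge K(a-1,a)$. By symmetry, $f(v+1)>-f(v)$ as well. Since $K(v,v)\ge1/2$, it follows that $Kf(v)>0$, which proves the claim.

The function $f=\mathbf 1_{\{k\}}/\pi(k)-1$ is good. Birth-and-death chains are reversible, so
$$h:=\frac{P_t(k,\cdot)}{\pi(\cdot)}-1=e^{tQ}f=\lim_{j\to\infty}h_j,\qquad\text{where }\ h_j=\Big(\mathrm{Id}+\frac tjQ\Big)^jf.$$
For large $j$, the claim shows that $h_j$ is good, and hence
$$\sum_v\pi(v)\max(h_j(v),0)=\max_{I\ \mathrm{interval}}\ \sum_{v\in I}\pi(v)h_j(v).$$
Letting $j\to\infty$ gives the same identity for $h$, which is the statement of the lemma.
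\end{proof}

\section{Proof of Theorem \ref{main}}

For $x\in[-1,1]$, let
$$\Psi_x(\theta)=\TV{N\big(e^{-\mu\theta}\gamma(x),1/\mu\big)-N(0,1/\mu)}.$$
The distance between two Gaussians of equal variance is attained on a half-line. Consequently $\Psi_x(\theta)=2\Phi\big(\frac12\sqrt\mu\,e^{-\mu\theta}|\gamma(x)|\big)-1$, where $\Phi$ is the standard normal distribution function. Since $|\gamma(x)|\le\gamma(1)=e^{c(\beta)}$,
\begin{equation}\label{worst}
\Psi_x(\theta)\le\Psi_1(\theta)=\Psi(\theta).
\end{equation}

\begin{prop}\label{any-start}
Let $\sigma_n\in\{-1,1\}^n$ satisfy $m(\sigma_n)/n\to x\in[-1,1]$ as $n\to\infty$, possibly along a subsequence. Then, along the same subsequence and for every $\theta\in\R$,
\begin{equation}\label{mag-profile}
\TV{H^{(Y)}_{t_{n,\theta}}(m(\sigma_n),\cdot)-\pi_Y}\longrightarrow\Psi_x(\theta).
\end{equation}
If $\beta>0$, then also $\TV{H_{t_{n,\theta}}(\sigma_n,\cdot)-\pi_n}\to\Psi_x(\theta)$.
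\end{prop}

\begin{proof}
We have $Y_t/\sqrt n=\sqrt n\,x_t+W_t$. By Lemma \ref{ode}, Proposition \ref{clt} and L\'evy's continuity theorem,
$$Y_{t_{n,\theta}}/\sqrt n\xrightarrow{(d)}N\big(e^{-\mu\theta}\gamma(x),1/\mu\big).$$
Let $Y_\infty$ have law $\pi_Y$. Sending $t\to\infty$ in Proposition \ref{clt}, with $n$ fixed, shows that $\E\,e^{\ii\xi Y_\infty/\sqrt n}$ is within $C(\beta,\xi)/\sqrt n$ of $e^{-\xi^2/(2\mu)}$. Hence
$$Y_\infty/\sqrt n\xrightarrow{(d)}N(0,1/\mu).$$
By P\'olya's theorem, convergence in distribution to a law without atoms implies that the probabilities of intervals converge uniformly over all intervals. By Lemma \ref{interval}, the left side of (\ref{mag-profile}) equals
$$\sup_{I\subseteq\R\ \mathrm{interval}}\Big[\PR\big(Y_{t_{n,\theta}}/\sqrt n\in I\big)-\PR\big(Y_\infty/\sqrt n\in I\big)\Big].$$
It therefore converges to the same supremum for the two Gaussians, which is $\Psi_x(\theta)$.

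If $\beta>0$, then $\sqrt n\,e^{-t_{n,\theta}}=e^{-\theta}n^{-\beta/(2\mu)}\to0$, and Lemma \ref{reduction} gives the last statement.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Lower bound.} From the all-plus configuration $\mathbf 1$, the law of $X_t$ is permutation invariant. By (\ref{exch}) and (\ref{mag-profile}),
\begin{equation}\label{plus}
\dd_n(t_{n,\theta})\ge\TV{H_{t_{n,\theta}}(\mathbf 1,\cdot)-\pi_n}\longrightarrow\Psi_1(\theta)=\Psi(\theta).
\end{equation}

\noindent\textbf{Upper bound.} If $\beta=0$, the dynamics is the random walk on the hypercube. Its distance from equilibrium does not depend on the starting point, so the inequality in (\ref{plus}) is an equality.

If $\beta>0$, let $\sigma_n$ attain the maximum in $\dd_n(t_{n,\theta})$. Choose a subsequence along which $\dd_n(t_{n,\theta})$ tends to its upper limit and $m(\sigma_n)/n$ tends to some $x\in[-1,1]$. Proposition \ref{any-start} and (\ref{worst}) give
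\[
\limsup_{n\to\infty}\dd_n(t_{n,\theta})=\Psi_x(\theta)\le\Psi(\theta).\qedhere
\]
\end{proof}

\begin{rem}
With $x=2\lambda-1$, the last statement of Proposition \ref{any-start} recovers \cite[Proposition 4.5]{KP} and includes the endpoint $\lambda=1$. The assumption $\beta>0$ is needed in both statements: at $\beta=0$, the profile of the full chain is $\Psi$ from every starting point. Theorem \ref{main} is not affected by this.
\end{rem}

\end{document}
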